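\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand\indep    {\mathrel{\diamond}}
\newcommand\eqdef    {\mathrel{:=}}
\newcommand\tup[1]   {\langle#1\rangle}
\newcommand\set[1]   {\{#1\}}
\newcommand\state[1] {\mathit{state}(#1)}
\newcommand\enabl[1] {\mathit{enabl}(#1)}
\newcommand\sleep[1] {\mathit{sleep}(#1)}
\newcommand\node[1]  {\mathit{node}(#1)}
\newcommand\nf[1]    {\mathit{nf}(#1)}
\newcommand\var[1]   {\mathit{var}(#1)}
\newcommand\G        {\mathcal{G}}
\newcommand\Explore  {\textnormal{\texttt{Explore}}}
\newcommand\Alt      {\textnormal{\texttt{Alt}}}
\newcommand\Search   {\textnormal{\texttt{Search}}}
\newcommand\fail     {\textnormal{\textsf{fail}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
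\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stateful Optimal Partial Order Reduction\\ in Output-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Optimal partial order reduction (POR) never explores two equivalent executions,
and state caching avoids exploring the same future twice.
We show that both savings can be obtained together at polynomial cost.
Our main contribution is an algorithm for terminating read/write programs
that builds a graph with exactly one path per maximal Mazurkiewicz trace,
the lexicographically least one, and with no sleep-set blocked node.
Up to a polynomial in the dimensions of a single execution, its running time is
cubic in the number of \emph{distinct states} on these paths.
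This number can be exponentially smaller than the number of traces, the number of
reachable states and the size of the unfolding with cutoffs, all at once.
The result extends to read-modify-write instructions that are followed by another
access to the same variable.
Without this condition it fails unless $\mathrm{P}=\mathrm{NP}$,
already for four threads that use test-and-set and never block.
\end{abstract}

\section{Introduction}
\label{s:intro}

A model checker for concurrent programs can repeat work in two ways.
It can explore executions that differ only in the order of independent steps,
and it can explore the continuations of a state that it has seen before.
Partial order reduction (POR) removes the first redundancy, and state caching
removes the second.

Dynamic PORs (DPORs)~\cite{FG05} decide which executions are still needed by
inspecting the races of those already explored.
An \emph{optimal} DPOR~\cite{AAJS14,RSSK15,KMGV22,AADJS24} explores one execution
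per Mazurkiewicz trace~\cite{Maz87}, and never starts an execution that it must
later abandon as redundant.
Its running time is governed by the number of traces, even when all these traces
run through a handful of states.

Making such an algorithm profit from repeated states is one of the problems that
motivated the unfolding-based POR of Rodr\'iguez, Sousa, Sharma and
Kroening~\cite{RSSK15}. There are three obstacles.
(1)~A DPOR that stops at a cached state misses the races between its current
execution and the continuations of that state.
Stateful DPORs~\cite{YWY06,YCGK08} compensate with conservative summaries of the
continuations, and are not optimal.
(2)~Cutoff events~\cite{Mcm93,ERV02} are compatible with
optimality~\cite{RSSK15}, but they only compare the states reached by the causal
pasts of single events. They may prune nothing in a program whose executions
keep merging.
(3)~Deciding whether a branch leads to a new trace is
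NP-hard~\cite{NRSCP18,HLPW24}.
A stateless DPOR can charge this cost to the many executions that it explores
anyway. A stateful one has to charge it to a graph that may be exponentially
smaller.
Herbreteau, Larroze-Jardin\'e and Walukiewicz~\cite{HLW25} recently proved that,
for programs with \texttt{await} instructions, no stateful POR is polynomially
close to optimal unless $\mathrm P=\mathrm{NP}$.

This paper overcomes these obstacles for programs that communicate by reads and
writes. Fix any order on transitions, and represent each maximal trace by its
lexicographically least execution. These executions form the tree of an optimal
stateless exploration. Let $N$ be the number of distinct states in that tree.
Our main result is an algorithm that builds the tree directly in folded form, in
time $N^3\cdot n^{O(1)}$, where $n$ bounds the number of threads, the number of
variables and the length of an execution.
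It needs no oracle and no static analysis, and threads may branch on the values
that they read. To our knowledge, it is the first optimal POR for such programs
whose running time is polynomial in the number of states that it retains.

\begin{example}
\label{m:overview}
Consider $k$ writers and one scanner with a local register \verb!a!.
All variables start at~0.
\begin{center}
\small
\begin{tabular}{l|l}
writer $h$, for $1\le h\le k$ & scanner\\
\texttt{x[h] := 1} & \texttt{for h in 1..k: a := x[h]}
\end{tabular}
\end{center}
Each write $w_h$ races with the corresponding read $r_h$, so there are $2^k$
maximal traces. There are also more than $2^k$ reachable states.
The unfolding has more than $2^k$ events, and none is a cutoff, because their
causal pasts reach pairwise different states.
Now order the transitions by $w_1\prec r_1\prec w_2\prec r_2\prec\cdots$.
The least execution of every trace settles the races one after the other.
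After each race only the value of \verb!a! distinguishes the states, so
$N\le 5k+1$.
\end{example}

The algorithm rests on a speculative search. To learn what the other threads can
do while one thread is held back, it follows known executions in which that
thread has already moved, and checks that nobody relied on these moves.
There can be exponentially many sequences of moves to keep track of.
We show that the ones that matter are all solo runs from the $N$ retained states.

The proof uses the fact that a read changes nothing in memory, while a write
learns nothing from it. Our second contribution shows that a restriction of this
kind is necessary. With test-and-set, which does both, checking an assertion in
time polynomial in $N$ would imply $\mathrm P=\mathrm{NP}$.
This also extends the impossibility result of~\cite{HLW25} to programs without
any blocking instruction.

Section~\ref{s:model} fixes the model and Section~\ref{s:graph} defines the graph
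that we compute. Section~\ref{s:algo} gives the algorithm, and
Section~\ref{s:limits} discusses its scope and the lower bound.
Section~\ref{s:related} covers related work and Section~\ref{s:concl} concludes.
The appendices contain the proofs.

\section{Execution Model and Partial Order Reductions}
\label{s:model}

A \emph{program} consists of $p$ deterministic threads and a set of shared
variables, under sequential consistency.
The threads have pairwise disjoint sets of \emph{local states}.
A local state $t$ is either \emph{final} or carries one atomic instruction on one
variable $\var t$. There are three kinds of instruction.
\begin{itemize}
\item A \emph{read} leaves the memory unchanged. The next local state is a
  function of $t$ and the value of $\var t$.
\item A \emph{write} stores a value in $\var t$. This value and the next local
  state are functions of $t$ alone.
\item A \emph{read-modify-write} (RMW) also stores a value, but the value and the
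  next local state are functions of $t$ and the old value of $\var t$.
\end{itemize}
Local states include registers, so both branching and addresses may depend on
data. An RMW is \emph{confirmed} if, whatever value it reads, the thread either
terminates or accesses the same variable in its next instruction.
A program is confirmed if all its RMWs are. In particular, every read/write
program is confirmed.

A \emph{state} gives a local state to each thread and a value to each variable.
The \emph{transitions} of thread $i$ are its non-final local states, and $T_i$
denotes their set. A transition $t$ is \emph{enabled} at $s$, written
$t\in\enabl s$, if its thread is in local state $t$.
A \emph{run} is a sequence $\sigma$ of transitions that can be fired from the
initial state, and $\state\sigma$ is the state that it reaches.
It is \emph{maximal} if it leaves every thread in a final local state.
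Programs never block:
\begin{equation}
\label{e:nb}
\text{an enabled transition remains enabled until it is fired.}
\end{equation}
The \emph{solo run} of thread $i$ from $s$ is the longest sequence over $T_i$
that can be fired from $s$.

We assume that programs terminate, and let $n$ bound $p$, the number of
variables and the length of all runs. We also assume that no thread visits a
local state twice in a run, as is the case once loops are unrolled.
Running times count elementary operations, which include firing a transition and
comparing two transitions or two states.

Two transitions are \emph{dependent} if they belong to the same thread, or if
they access the same variable and are not both reads.
Otherwise they are \emph{independent}, written $t\indep t'$, and they commute.
For sequences and sets, $\indep$ means that all pairs are independent.
A \emph{word} is a sequence of distinct transitions, its \emph{letters}.
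We write $w\equiv w'$ if $w'$ arises from $w$ by swapping adjacent independent
letters. A word equivalent to a run is a run and reaches the same state.
The classes of maximal runs are the maximal \emph{Mazurkiewicz traces}.
A letter $a$ is a \emph{predecessor} of $b$ in $w$ if $a$ occurs before $b$ and
the two are dependent. Equivalent words have the same predecessor relation.

Fix an arbitrary total order $\prec$ on transitions, for instance thread
priorities or a lockstep schedule. Let $\nf w$ be the lexicographically least word
equivalent to $w$. It is obtained greedily: call a letter \emph{available} if it
has not been listed but all its predecessors have, and always list the least
available letter. We say that $w$ is \emph{normal} if $w=\nf w$.
By a theorem of Anisimov and Knuth~\cite{AK79},
\begin{equation}
\label{e:ak}
w \text{ is normal iff it has no factor } b.u.a
\text{ with } a\prec b \text{ and } a\indep b.u .
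\end{equation}

The \emph{sleep set}~\cite{God96} of a normal run $\alpha$ is
\[
\sleep\alpha\eqdef\set{a\in\enabl{\state\alpha} : \alpha.a\text{ is not normal}}.
\]
We have $\sleep\varepsilon=\emptyset$. If $\alpha.t$ is a normal run, then
\eqref{e:ak} gives
\begin{equation}
\label{e:sleep}
\sleep{\alpha.t}=
\set{a\in\enabl{\state\alpha} : a\indep t,\text{ and }
a\in\sleep\alpha\text{ or }a\prec t}.
\end{equation}

\section{The Optimal Graph}
\label{s:graph}

The \emph{node} of a normal run $\alpha$ is the pair
$\node\alpha\eqdef\tup{\state\alpha,\sleep\alpha}$.
If $\node\alpha=\nu=\tup{s,D}$, then $\alpha.t$ is a normal run exactly when
$t\in\enabl s\setminus D$. By~\eqref{e:sleep}, its node depends only on $\nu$ and
$t$, and we denote it by $\nu.t$.
Runs with the same node therefore have the same normal continuations.

A normal run is \emph{live} if it is a prefix of a normal maximal run.
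This is a property of its node. An exploration that enters any other node will
end up with all enabled transitions asleep, which is known as a
\emph{sleep-set blocked} execution~\cite{AAJS14}.

\begin{definition}[Optimal graph]
The \emph{optimal graph} $\G$ consists of the nodes of the live runs.
It has an edge labelled $t$ from $\node\alpha$ to $\node{\alpha.t}$ whenever
$\alpha.t$ is live. We let $K$ be its number of nodes, $R$ the set of states
occurring in them, and $N\eqdef|R|$.
\end{definition}

The maximal paths from the root $\node\varepsilon$ spell the normal maximal runs,
one per trace. Thus $\G$ is the tree of an optimal exploration with equal nodes
merged, and $R$ is the set of states in that tree.
Every reachable state is reached by some normal run, so the whole reduction in
the number of states comes from avoiding the nodes that are not live.

A state could conceivably occur with exponentially many sleep sets.
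Our first result bounds this effect. Its proof shows that every sleep set can be
read off a second state of $R$.

\begin{theorem}[Size]
\label{t:size}
$K\le N^2$.
\end{theorem}

To build $\G$ we must recognize live runs. A run with an empty sleep set is
always live. For the others we use witnesses that play the role of the
alternatives of~\cite{RSSK15}.

\begin{definition}[Alternatives]
An \emph{alternative} after a normal run $\alpha$ is a triple $\tup{z,u,e}$,
with $z\in\sleep\alpha$, $u$ a word and $e$ a transition, such that
\begin{itemize}
\item $\alpha.u.e$ is a normal run with an empty sleep set, and
\item $z\indep u$, while $e$ is dependent with $z$ and belongs to another thread.
\end{itemize}
\end{definition}

\begin{proposition}
\label{p:alt}
A normal run is live iff its sleep set is empty or there is an alternative after
it.
\end{proposition}

\begin{example}
\label{m:small}
Take three threads with one instruction each on the same variable: a write $w$
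and two reads $r,r'$, with $w\prec r\prec r'$.
Both $r'$ and $w.r'$ are normal runs with sleep set $\set r$.
The first is live, with alternative $\tup{r,\varepsilon,w}$.
The second is not, because no remaining transition of another thread is
dependent with $r$.
\end{example}

Taken in isolation, a liveness test is NP-hard even for read/write programs.
A thread can guess a truth assignment by racing with a second thread, and access
the variable of a sleeping write only if the assignment satisfies a given
formula. The tests must therefore draw on the part of $\G$ that is already known.

\section{Stateful Exploration Algorithm}
\label{s:algo}

Algorithm~\ref{a:main} builds $\G$ in a global variable $H$.
Procedure $\Explore$ is a depth-first search that tries transitions in increasing
order, and enters a new node only if $\Alt$ declares it live.
A node is \emph{finished} once the call that entered it has completed its loop.

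Suppose that $\Alt(\alpha)$ looks for an alternative $\tup{z,u,e}$ with
$z\in T_i$ and $e\in T_j$. A direct search for $u$ would hold thread $i$ back and
run the others. This can leave $R$ and visit exponentially many states, for
instance if thread $i$ is the one that erases the data that the others produce.
Instead, consider the run $\alpha.u.z.e$, where the race between $z$ and $e$ goes
the other way. Its normal form is smaller than $\alpha$, so its maximal
extensions are already represented in $H$.
For a suitable extension, the path in $H$ lists $\alpha.u$ in order, interleaved
only with steps of thread $i$. We can thus search for $u$ inside $H$.
We regard the steps of thread $i$ as speculative, and forbid later steps of $u$
to depend on them.

\begin{definition}[Probes]
\label{d:probe}
Fix $z\in T_i$ and a thread $j\ne i$. A \emph{probe} is a triple $\tup{\nu,f,v}$,
where $\nu=\tup{s,D}$ is a finished node, $f$ is a Boolean flag and $v$ is a
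sequence over $T_i$. It has three kinds of \emph{moves}.
\begin{itemize}
\item A \emph{speculative move} follows an edge of $H$ labelled $t\in T_i$ with
  $t\indep D$. It leads to $\tup{\nu.t,f,v.t}$.
\item A \emph{regular move} follows an edge of $H$ labelled $t$ with
  $t\indep z.v$. It leads to $\tup{\nu.t,f',v}$, where $f'$ holds iff $f$ holds
  or $\var t=\var z$.
\item If $f$ holds, a \emph{closing move} is a transition
  $e\in (T_j\cap\enabl s)\setminus D$, dependent with $z$, such that the sleep
  set of $\nu.e$ is included in $T_i$. It need not be an edge of $H$.
\end{itemize}
A pair $\tup{u,e}$ is a \emph{solution} of the probe if some sequence of moves
from it ends with the closing move $e$ and has $u$ as its sequence of regular
moves.
\end{definition}

\begin{definition}[Initial probes]
Let $\node\alpha=\tup{s,D}$, $z\in D\cap T_i$ and $j\neq i$.
A probe $\tup{\nu,f,v}$ is \emph{initial} for $\alpha,z,j$ if
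\begin{itemize}
\item $z.v$ is a prefix of the solo run of thread $i$ from $s$, and
  $v\indep(\enabl s\setminus T_i)$;
\item $\nu=\node{\nf{\alpha.z.v}}$; and
\item $f$ is false iff $D\cap T_j$ contains a transition dependent with $z$.
\end{itemize}
\end{definition}

The flag deals with the case where $e$ is itself asleep after $\alpha$, so that
some step of $u$ must wake it up.
In Example~\ref{m:small}, for $\alpha=r'$ and $z=r$, the initial probe sits at
the finished node of $r.r'$, and $w$ is a closing move.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
Start with an empty graph $H$ and an empty table, and call $\Explore(\varepsilon)$.\;
\BlankLine
\Proc{$\Explore(\alpha)$}{
  Let $\nu=\tup{s,D}$ be $\node\alpha$, and add $\nu$ to $H$\;
  \ForEach{$t\in\enabl s\setminus D$, in increasing order}{
    \lIf{$\nu.t\notin H$ and $\Alt(\alpha.t)$}{$\Explore(\alpha.t)$}
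    \lIf{$\nu.t\in H$}{add the edge $\nu\xrightarrow{t}\nu.t$ to $H$}
  }
  Mark $\nu$ as finished\;
}
\BlankLine
\Proc{$\Alt(\alpha)$}{
  \lIf{$\sleep\alpha=\emptyset$}{\KwRet true}
  \ForEach{$z\in\sleep\alpha$, thread $j$ with $z\notin T_j$, and initial probe $q$ for $\alpha,z,j$}{
    \lIf{$\Search(z,j,q)\neq\fail$}{\KwRet true}
  }
  \KwRet false\;
}
\BlankLine
\Proc{$\Search(z,j,\tup{\nu,f,v})$, with results memoized in the table}{
  \If{$v=y.v'$ for a transition $y$}{
    $r\eqdef\Search(z,j,\tup{\nu,f,v'})$\nllabel{l:short}\;
    \lIf{$r=\fail$, or $r=\tup{u,e}$ with $y\indep u$}{\KwRet $r$}
  }
  \If{the probe has a closing move $e$\nllabel{l:expand}}{\KwRet $\tup{\varepsilon,e}$}
  \ForEach{speculative or regular move $t$, leading to a probe $q$}{
    \If{$\Search(z,j,q)$ returns a pair $\tup{u,e}$}{
      \KwRet $\tup{t.u,e}$ if the move is regular, and $\tup{u,e}$ otherwise\;
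    }
  }
  \KwRet $\fail$\;
}
\caption{A stateful optimal POR.}
\label{a:main}
\end{algorithm}

A plain traversal of the probes would be too expensive, since exponentially many
sequences $v$ can arrive at one node. Procedure $\Search$ therefore starts by
forgetting the oldest speculative step $y$ (line~\ref{l:short}), which only
removes a constraint. If the relaxed probe has no solution, neither has the
original one. If the solution found does not depend on $y$, it solves both.
Only in the remaining case, or when $v$ is empty, does the call reach
line~\ref{l:expand}. We then say that the probe is \emph{expanded}.

One table of results serves the entire exploration.
Moves depend on $z$ only through its thread, its variable and whether it is a
read. The table is indexed by these three data, by $j$ and by the probe.

We turn to correctness, which holds for all programs, confirmed or not.

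\begin{theorem}[Termination]
\label{t:term}
Algorithm~\ref{a:main} terminates.
\end{theorem}

If a probe has a solution, then deleting the speculative moves leaves a real run
that wakes up all sleeping transitions. So no blocked execution is ever started:

\begin{theorem}[Optimality]
\label{t:opt}
$\Explore$ is called only on live runs, and at most once per node.
\end{theorem}

Conversely, every alternative can be found among the nodes that are finished at
the time when it is needed:

\begin{theorem}[Completeness]
\label{t:compl}
When Algorithm~\ref{a:main} terminates, $H=\G$.
\end{theorem}

It remains to count the expanded probes. When $\tup{\nu,f,y.v'}$ is expanded, we
hold a solution in which another thread races with $y$. Reverse this race.
If $y$ is a read, the other threads notice nothing and still complete the
solution, so the state just before $y$ belongs to $R$.
If $y$ is a write, the other threads may change course. But now thread $i$
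notices nothing, and can still perform $y.v'$ after being delayed.
In both cases $y.v'$ is a prefix of the solo run of thread $i$ from a state of
$R$ (Lemma~\ref{l:key}). Each thread has at most $nN$ non-empty such prefixes.
This gives our main result.

\begin{theorem}[Complexity]
\label{t:time}
For every confirmed program, in particular every read/write program, and for
every order $\prec$, Algorithm~\ref{a:main} runs in time
\[
K\cdot N\cdot n^{O(1)}\;\le\;N^3\cdot n^{O(1)}.
\]
\end{theorem}

The exponents are absolute constants, independent of the number of threads.
Since $N\le K$, the dependence on the size of the output is at most quadratic.

\section{Scope and Limits}
\label{s:limits}

\subsection{Consequences and Other Instructions}

Equivalent runs end in the same state and take each thread through the same local
states. Moreover, the paths of an acyclic graph can be counted by dynamic
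programming. Theorems~\ref{t:compl} and~\ref{t:time} thus give:

\begin{corollary}
For a confirmed program, one can compute in time $N^3\cdot n^{O(1)}$ all states
reached by maximal runs, all reachable local states (hence all violations of
thread-local assertions), and the exact number of maximal Mazurkiewicz traces.
\end{corollary}

Any program becomes confirmed if we insert, after each RMW, a read of the same
variable whose result is ignored. Likewise, a lock acquisition or an
\texttt{await} on one variable can be replaced by a single attempt that halts the
thread on failure. Neither change affects which of the original local states are
reachable. Theorem~\ref{t:time} then applies, but $N$ must be measured on the
modified program, which has more traces. The next result implies that the
increase in $N$ cannot always be polynomial, unless $\mathrm P=\mathrm{NP}$.

\subsection{Hardness of Test-and-Set}

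The RMW \texttt{tas(x)} sets the Boolean variable \texttt{x} to 1 and returns its
old value. It is a special case of swap and of compare-and-swap.
In this section programs are given by explicit transition tables.

\begin{theorem}[Hardness]
\label{t:hard}
From a 3-CNF formula $\varphi$ one can build in polynomial time a program
$P_\varphi$ with four threads and Boolean variables, using reads, writes and
test-and-set, such that:
\begin{enumerate}
\item some run sets the variable \textnormal{\texttt{err}} iff $\varphi$ is
  satisfiable;
\item if $\varphi$ is unsatisfiable and $\prec$ orders transitions by thread
  number, then $N=O(|\varphi|^7)$.
\end{enumerate}
\end{theorem}

One thread guesses an assignment and checks the clauses. Two other threads erase
the assignment by making all literals true, which keeps $R$ small.
The idea of erasing the assignment in this way is adapted from the reduction
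of~\cite{HLPW24,HLW25}, where \texttt{await} lets a check wait for its literal.
Without blocking, a check can come too early. It then delays the erasure and
leaves exponentially many assignments visible in the states.
With test-and-set, the delayed thread detects this and gives up, and the other
one completes the job.

Following~\cite{HLW25}, call a transition system a \emph{reduction} of a program
if its maximal paths are maximal runs and every maximal trace is represented
among them.

\begin{corollary}
\label{c:hard}
Unless $\mathrm P=\mathrm{NP}$, for four-thread programs with reads, writes and
test-and-set, no algorithm
\begin{enumerate}
\item checks assertions, or builds $\G$, in time polynomial in the size of the
  program and $N$;
\item builds a reduction in time polynomial in the size of the program and the
  size of its smallest reduction.
\end{enumerate}
\end{corollary}

\section{Related Work}
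\label{s:related}

Finding new executions by reversing races is due to Flanagan and
Godefroid~\cite{FG05}. Abdulla et al.~\cite{AAJS14} made it optimal with wakeup
trees, and Rodr\'iguez et al.~\cite{RSSK15} with alternatives in the unfolding.
Later algorithms achieve optimality in polynomial space~\cite{KMGV22,AADJS24}.
Our completeness proof follows their principle that a missing execution is
revealed by a race in an earlier one. The difference is that we cannot afford to
enumerate the earlier executions, and must find the race in a graph that
represents them all.

Stateful DPORs were introduced in~\cite{YWY06,YCGK08} and extended to
non-terminating event-driven programs in~\cite{TLDX22}.
Cirisci et al.~\cite{CEFM23} combine source sets with state caching, and
deliberately give up optimality for speed.
The cutoffs of~\cite{RSSK15} preserve optimality and handle locks and
non-terminating executions, which we do not handle directly.
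None of these works bounds the running time by a polynomial in the number of
states of an optimal exploration. For cutoffs, Example~\ref{m:overview} rules out
such a bound.

The graph $\G$ is not new. Lexicographic representatives were used for POR by
Kahlon et al.~\cite{KWG09}. Farzan et al.~\cite{FKP22} recognize them with a
sleep-set automaton, and use persistent sets to prune some of its useless states.
The closest work is that of Herbreteau et al.~\cite{HLPW24,HLW25}.
Our procedure $\Explore$ is essentially their idealized algorithm without
subsumption. That algorithm delegates liveness to an NP-hard oracle, which they
then approximate by heuristics. They note that the oracle is easy when every
reordering of a run that respects the order within each thread is again a run.
This property fails in general once threads branch on the values that they read.
Theorem~\ref{t:time} shows that for read/write programs all calls to the oracle
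can nevertheless be answered exactly, in total time polynomial in the output.

\section{Conclusions}
\label{s:concl}

For terminating read/write programs, optimal POR and state caching can be
combined with polynomial overhead. With unrestricted test-and-set they cannot,
unless $\mathrm P=\mathrm{NP}$.
Our guarantee is relative to the order $\prec$, and the choice of order can change
$N$ exponentially. We leave open whether, for read/write programs, one can
compete with the smallest of all reductions. We have not implemented the
algorithm, so its practical overhead remains to be measured.

\newpage
\appendix

\section{Proofs: The Optimal Graph}

By~\eqref{e:ak}, a transition $a$ enabled after a normal run $\alpha$ is in
$\sleep\alpha$ iff
\begin{equation}
\label{e:asleep}
\alpha=\alpha_1.b.\alpha_2 \quad\text{for some $b$ with } a\prec b
\text{ and } a\indep b.\alpha_2 .
\end{equation}
We first describe what happens to a normal word when it is extended and then
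normalized again.

\begin{lemma}
\label{l:order}
Let $\alpha.\gamma$ be a word and $\beta$ a possibly empty subsequence of
$\gamma$ such that $\alpha.\beta$ is normal. Then $\nf{\alpha.\gamma}$ lists the
letters of $\alpha$ in the order of $\alpha$, and before every letter of $\beta$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_1.a.\alpha_2$, and suppose that the letters of $\alpha.\beta$
listed so far are those of $\alpha_1$. Let $b$ be the next letter of
$\alpha.\beta$ to be listed, and assume $b\neq a$.
All predecessors of $a$ are in $\alpha_1$, so $a$ is available and $b\prec a$.
Write $\alpha.\beta=\alpha_1.a.w.b.w'$. No letter of $a.w$ has been listed, and
they all precede $b$ in $\alpha.\gamma$. As $b$ is available, $b\indep a.w$.
The factor $a.w.b$ contradicts~\eqref{e:ak}. So $b=a$, and the lemma follows by
induction.
\end{proof}

Let $\alpha$ be normal. The \emph{cut} of $\alpha$ in $\alpha.\gamma$ is the
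shortest prefix of $\nf{\alpha.\gamma}$ that contains all letters of $\alpha$.
The letters of $\gamma$ in the cut are said to \emph{overtake} $\alpha$.
Let $\xi$ be their sequence in the cut. We will use the following facts.
\begin{itemize}
\item The cut equals $\nf{\alpha.\xi}$. If $\alpha.\gamma$ is a maximal run, then
  $\alpha.\xi$ is a run and $\state{\alpha.\xi}\in R$.
\item Every predecessor of a letter of $\xi$ is in $\alpha$ or earlier in $\xi$.
\item For $\beta$ as in Lemma~\ref{l:order}, no letter of $\beta$ overtakes
  $\alpha$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Let $\node\alpha=\tup{s,D}$ be a node of $\G$. We find $r\in R$ with
$D=\enabl s\setminus\enabl r$, so that the node is determined by
$\tup{s,r}\in R\times R$.

List $D$ as $a_1\succ\dots\succ a_k$. By~\eqref{e:nb}, $\alpha.a_1\ldots a_k$ is
a run. Extend it to a maximal run $\tau$.
Let $b_h$ be the last letter of $\alpha$ that is greater than $a_h$.
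By~\eqref{e:asleep} it exists, and $a_h$ is independent of $b_h$ and of all later
letters of $\alpha$. The position of $b_h$ is non-decreasing in $h$.

We show by induction on $h$ that $\nf\tau$ lists $a_h$ before $b_h$.
When $b_h$ is listed, the earlier letters of $\alpha$ have been listed by
Lemma~\ref{l:order}, and $a_1,\dots,a_{h-1}$ by induction.
These include all predecessors of $a_h$. Since $a_h\prec b_h$, the greedy rule
has already listed $a_h$.

So every transition of $D$ overtakes $\alpha$. If $a\in\enabl s\setminus D$, then
$a$ occurs in $\tau$ and $\alpha.a$ is normal. Hence neither $a$ nor any later
letter of its thread overtakes $\alpha$. Let $r\in R$ be the state reached by the
cut. As no thread returns to a local state, $D=\enabl s\setminus\enabl r$.
\end{proof}

A word $\gamma$ \emph{wakes} a set $D$ if, for every $a\in D$, it contains a
letter dependent with $a$, and the first such letter is not $a$ itself.
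If $\gamma$ wakes $D$, so does every extension of $\gamma$.

\begin{lemma}
\label{l:wake}
Let $\alpha$ be a normal run and $\alpha.\gamma$ a maximal run.
\begin{enumerate}
\item If $\alpha.\gamma$ is normal, then $\gamma$ wakes $\sleep\alpha$.
\item If $\gamma$ wakes $\sleep\alpha$, then $\alpha$ is a prefix of
  $\nf{\alpha.\gamma}$.
\end{enumerate}
Hence $\alpha$ is live iff some word that can be fired from $\state\alpha$ wakes
$\sleep\alpha$.
\end{lemma}

\begin{proof}
(1) Each $a\in\sleep\alpha$ occurs in $\gamma$ by~\eqref{e:nb}. If it were
independent of all earlier letters of $\gamma$, then~\eqref{e:asleep} would give
a factor forbidden by~\eqref{e:ak}.

(2) Suppose that some letter overtakes $\alpha$, and let $a$ be the first one in
the cut. It has no predecessor in $\gamma$, so it is enabled at $\state\alpha$.
By Lemma~\ref{l:order}, $\alpha.a$ is not normal, that is, $a\in\sleep\alpha$.
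Since $\gamma$ wakes $\sleep\alpha$, the letter $a$ has a predecessor in
$\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:alt}]
A run with an empty sleep set is live by Lemma~\ref{l:wake}, and prefixes of live
runs are live. This proves one direction.

Now let $\alpha$ be live with $D\eqdef\sleep\alpha\neq\emptyset$.
Take the lexicographically least $\gamma$ such that $\alpha.\gamma$ is a normal
maximal run. Let $u.e$ be the shortest prefix of $\gamma$ that wakes $D$.
By minimality, some $z\in D$ is independent of $u$ and dependent with $e\neq z$.
Both $z$ and $e$ are enabled after $\alpha.u$, so they belong to different
threads.

It remains to show that $\sleep{\alpha.u.e}$ is empty. Suppose that it contains
$a$, and let $b$ be a letter of $\alpha.u.e$ as in~\eqref{e:asleep}.
If $b$ is in $\alpha$, then $a\indep u.e$ and $a\in D$, although $u.e$ wakes $D$.
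So $u.e=u_1.b.u_2$ with $a\prec b$ and $a\indep b.u_2$.
Extend $\alpha.u.e.a$ to a maximal run $\tau$.
By Lemma~\ref{l:wake}, $\nf\tau=\alpha.\gamma'$ for some $\gamma'$.
But $\tau$ is equivalent to a word that starts with $\alpha.u_1.a$, whereas
$\gamma$ starts with $u_1.b$. So $\gamma'$ is smaller than $\gamma$, a
contradiction.
\end{proof}

\section{Proofs: Exploration Algorithm}

\subsection{General Lemmas}

The first lemma compares the sleep sets before and after steps of one thread are
inserted into a run.

\begin{lemma}
\label{l:insert}
Let $\eta$ be a normal run, $v$ a word over $T_i$ such that $\eta.v$ is a run,
and $\omega\eqdef\nf{\eta.v}$. Let $a\in\enabl{\state\eta}\setminus T_i$.
\begin{enumerate}
\item If $a\in\sleep\eta$ and $a\indep v$, then $a\in\sleep\omega$.
\item If $a\in\sleep\omega$ and $\omega$ ends with a letter of $\eta$, then
  $a\in\sleep\eta$.
\end{enumerate}
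\end{lemma}

\begin{proof}
By Lemma~\ref{l:order}, $\omega$ is an interleaving of $\eta$ and $v$.
For~(1), a letter $b$ that witnesses~\eqref{e:asleep} in $\eta$ also does so in
$\omega$. For~(2), write $\omega=\omega_1.b.\omega_2$ with $a\prec b$ and
$a\indep b.\omega_2$. Let $b'$ be the first letter of $\eta$ in $b.\omega_2$.
It is available when $b$ is listed, so $a\prec b\preceq b'$.
The letters of $\eta$ from $b'$ onwards all lie in $b.\omega_2$.
So $b'$ witnesses~\eqref{e:asleep} in $\eta$.
\end{proof}

\begin{lemma}
\label{l:finished}
At all times, the successors in $H$ of a finished node are finished, and its
outgoing edges no longer change. When an edge is added, its target is finished.
\end{lemma}

\begin{proof}
When $\Explore(\alpha)$ adds an edge to $\node{\alpha.t}$, the unfinished nodes
of $H$ are those of the prefixes of $\alpha$. No run visits a state twice, so the
target is not among them. Edges out of a node are added only by the call that
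entered it.
\end{proof}

In particular, the moves and solutions of a probe never change, so the entries
of the table remain valid.

\begin{lemma}
\label{l:search}
Every call to $\Search$ terminates. It returns a solution of its probe if there
is one, and $\fail$ otherwise.
\end{lemma}

\begin{proof}
Order the probes $\tup{\nu,f,v}$ first by the length of the longest path from
$\nu$ in $H$, and then by $|v|$. Recursive calls are made on smaller probes, so
we can argue by induction. The component $v$ only restricts the regular moves.
Hence the solutions of $\tup{\nu,f,y.v'}$ are exactly the solutions $\tup{u,e}$
of $\tup{\nu,f,v'}$ with $y\indep u$. This justifies the early return.
An expansion considers every possible first move.
\end{proof}

\subsection{Termination and Optimality}

\begin{proof}[Proof of Theorem~\ref{t:term}]
The recursion of $\Explore$ has depth at most $n+1$, and all loops are finite.
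Calls to $\Search$ terminate by Lemma~\ref{l:search}.
\end{proof}

\begin{lemma}
\label{l:sound}
If $\Alt(\alpha)$ returns true, then $\alpha$ is live.
\end{lemma}

\begin{proof}
Let $D\eqdef\sleep\alpha$. If $D$ is empty, we are done.
Otherwise some initial probe $\tup{\nu,f,v}$ for $\alpha,z,j$ has a solution
$\tup{u,e}$. Let $z\in T_i$, and let $\pi$ be the sequence of speculative and
regular moves that precede $e$. Then $\alpha.z.v.\pi$ is a run.
Each letter of $u$ is independent of all letters of $T_i$ that precede it in
$z.v.\pi$. So this run is equivalent to $\alpha.u.z.w$ for a word $w$ over $T_i$.
It follows that $\alpha.u$ is a run that enables both $e$ and $z$, and that
$\alpha.u.e.z$ is a run.
By Lemma~\ref{l:wake}, it suffices to show that $u.e.z$ wakes $D$. Let $a\in D$.
\begin{itemize}
\item \emph{Case 1: $a=z$.} The first letter dependent with $z$ is $e\ne z$.
\item \emph{Case 2: $a\indep z$.} Then $a\notin T_i$ and $a\indep z.v$.
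  By Lemma~\ref{l:insert}(1), $a$ is in the sleep set of $\nu$.
  Speculative moves remove nothing from the sleep set, and $a$ is not in it after
  the closing move. So some letter of $u.e$ is dependent with $a$.
  The first one is fired while $a$ is asleep, hence differs from $a$.
\item \emph{Case 3: $a\neq z$ and $a$ is dependent with $z$.} Then $a$ is not in
  $u$. If $a\neq e$, then $u.e.z$ contains $z$ but not $a$, and we are done.
  If $a=e$, the flag was initially false, so $u$ has a letter $t$ with
  $\var t=\var z$. As $t\indep z$, both are reads. As $e$ is dependent with $z$
  and in another thread, it accesses the same variable and is not a read.
  So $t$ is dependent with $e$ and precedes it.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
The empty run is live, and all other arguments of $\Explore$ are live by
Lemma~\ref{l:sound}. A call is made only for a node outside $H$, and adds that
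node at once.
\end{proof}

\subsection{Completeness}

We say that a word is \emph{to the left} of $\alpha$ if it starts with
$\alpha_1.a$, where $\alpha_1.b$ is a prefix of $\alpha$ and $a\prec b$.

\begin{lemma}
\label{l:compl}
Let $\alpha$ be live. Assume that, for every normal maximal run $\sigma$ to the
left of $\alpha$, and every prefix $\sigma'$ of $\sigma$ that is not a prefix of
$\alpha$, the node of $\sigma'$ is finished and has in $H$ all its outgoing edges
of $\G$. Then $\Alt(\alpha)$ returns true.
\end{lemma}

\begin{proof}
We may assume that $\sleep\alpha\neq\emptyset$. Proposition~\ref{p:alt} gives an
alternative $\tup{z,u,e}$, say with $z\in T_i$ and $e\in T_j$.
Consider a maximal run
\[
\tau\eqdef\alpha.u.z.e.\rho ,
\]
where $\rho$ first runs all threads other than $i$ to completion, and then thread
$i$. It exists by~\eqref{e:nb}. Let $\sigma\eqdef\nf\tau$. We establish three
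facts.

\emph{Fact 1: $\sigma$ is to the left of $\alpha$, and $z$ overtakes $\alpha$.}
By~\eqref{e:asleep}, $\alpha=\alpha_1.b.\alpha_2$ with $z\prec b$ and
$z\indep b.\alpha_2.u$. So $\tau$ is equivalent to a word that starts with
$\alpha_1.z$, which gives the first claim. All predecessors of $z$ are in
$\alpha_1$, which is listed before $b$ by Lemma~\ref{l:order}.
Hence $z$ is listed before $b$.

\emph{Fact 2: only letters of $T_i$ overtake $\alpha.u$.}
The letter $e$ does not, since $\alpha.u.e$ is normal.
Let $c$ be enabled after $\alpha.u$ in a thread other than $i$ and $j$.
Then $c$ occurs in $\rho$, and $\alpha.u.e.c$ is normal because
$\sleep{\alpha.u.e}=\emptyset$. So $c$ does not overtake $\alpha.u$ either.
Every other letter of $\rho$ outside $T_i$ has $e$ or some such $c$ as a
predecessor.

\emph{Fact 3: a letter $t\in T_i$ of $\rho$ is independent of every letter outside
$T_i$ that follows it in $\sigma$.}
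Indeed, these letters precede $t$ in $\tau$. By~\eqref{e:nb}, they include every
transition of another thread that is enabled, along $\sigma$, when $t$ is fired
or later.

Let $\omega_0$ be the cut of $\alpha$ and $\omega$ the cut of $\alpha.u$ in
$\tau$, and write $\omega=\omega_0.\pi$. By Lemma~\ref{l:order} and Facts~1
and~2, $\omega_0=\nf{\alpha.z.v}$ for a word $v$ over $T_i$, and $\pi$ is an
interleaving of $u$ with letters of $T_i$. As $\omega_0$ contains $z$, it is not a
prefix of $\alpha$. By assumption, $\pi$ therefore labels a path of finished nodes
in $H$ that starts at $\node{\omega_0}$.

By Fact~3, $v$ is independent of the transitions of the other threads that are
enabled after $\alpha$. So there is an initial probe $\tup{\node{\omega_0},f,v}$.
Again by Fact~3, the letters of $T_i$ in $\pi$ are speculative moves, and the
letters of $u$, which are independent of $z$, are regular moves.

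We check that $e$ is a closing move at the end of $\pi$.
Lemma~\ref{l:insert}(2) gives
$\sleep\omega\setminus T_i\subseteq\sleep{\alpha.u}$, so $e\notin\sleep\omega$.
The threads other than $i$ have the same enabled transitions after $\omega$ as
after $\alpha.u$. By~\eqref{e:sleep},
$\sleep{\omega.e}\setminus T_i\subseteq\sleep{\alpha.u.e}=\emptyset$.
Finally, suppose that the flag is initially false. Then some
$a\in\sleep\alpha\cap T_j$ is dependent with $z$. It is not in $u$, so thread $j$
does not move in $u$, and $a=e$. Since $\alpha.u.e$ is normal, some letter $t$ of
$u$ is dependent with $e$. Thus $\var t=\var e=\var z$, and the move $t$ sets the
flag.

So the initial probe has a solution, and Lemma~\ref{l:search} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compl}]
By Theorem~\ref{t:opt}, $H$ is always a subgraph of $\G$.
We show, by induction on the order of the calls, that $\Alt$ returns true on
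every live argument $\alpha$. As the earlier calls were correct, every finished
node has all its outgoing edges of $\G$. Let $\sigma$ be a normal maximal run that
starts with $\alpha_1.a$, where $\alpha_1.b$ is a prefix of $\alpha$ and
$a\prec b$. The pending call $\Explore(\alpha_1)$ is treating $b$, so it has
already treated $a$ and added the corresponding edge.
By Lemma~\ref{l:finished}, $\node{\alpha_1.a}$ is finished, and so are all later
nodes along $\sigma$. Hence Lemma~\ref{l:compl} applies.

At the end the root is finished, and every finished node has all its edges of
$\G$, which lead to finished nodes. So $H=\G$.
\end{proof}

\subsection{Complexity}

After $\Search$ forgets a speculative step, later regular moves may depend on
it. The following invariant holds nonetheless.

\begin{lemma}
\label{l:inv}
Suppose that $\Search(z,j,\tup{\nu,f,v})$ is called, with $z\in T_i$ and
$\nu=\tup{s,D}$. For every suffix $w$ of $v$ there is a normal run $\eta$ such
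that
\[
\eta.w \text{ is a run that reaches } s
\qquad\text{and}\qquad
\sleep\eta\setminus T_i\subseteq D .
\]
\end{lemma}

\begin{proof}
For $w=\varepsilon$, take any run whose node is $\nu$. For the other suffixes we
use induction on the chain of calls.

\emph{Base case.} The probe is initial for some $\alpha,z,j$. Write $v=w_0.w$ and
let $\eta\eqdef\nf{\alpha.z.w_0}$. Then $\nu=\node{\nf{\eta.w}}$, and $w$ is
independent of the enabled transitions of the other threads.
Apply Lemma~\ref{l:insert}(1).

\emph{Step case.} The call at line~\ref{l:short} keeps $\nu$ and passes to a
suffix of $v$, so there is nothing to prove.
A speculative move $t$ can only enlarge $D$, so the run $\eta$ that served for
$w$ serves for $w.t$.
Consider a regular move $t$. It belongs to another thread and is not in $D$.
Hence it is enabled after $\eta$ and not in $\sleep\eta$, and $\eta.t$ is a normal
run. As $t\indep w$, the run $\eta.t.w$ reaches the state of $\nu.t$.
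The inclusion of sleep sets follows from~\eqref{e:sleep}.
\end{proof}

The next lemma is the only place where we use that the program is confirmed.

\begin{lemma}
\label{l:key}
Let the program be confirmed. If a call $\Search(z,j,\tup{\nu,f,v})$ with
$z\in T_i$ expands its probe, then $v$ is a prefix of the solo run of thread $i$
from some state of $R$.
\end{lemma}

\begin{proof}
This is trivial for $v=\varepsilon$, so let $v=y.v'$. Since the probe is
expanded, $\tup{\nu,f,v'}$ has a solution $\tup{u,e}$ in which some letter of $u$
is dependent with $y$. Fix a sequence of moves for this solution, and let $\eta$
be the run given by Lemma~\ref{l:inv} for $w=v$.

\emph{Claim.} Let $u'.t$ be a prefix of $u.e$, and assume that $y$ is a read or
that $y\indep u'$. Then $\eta.u'.t$ is a normal run, and
$\sleep{\eta.u'.t}\setminus T_i$ is included in the sleep set reached by the
sequence of moves right after $t$.

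To prove the claim, let $u''$ be any prefix of $u'$. Regular moves are independent
of $v'$ and of the earlier speculative moves. So $\eta.y.u''$ is a run, and it
leaves the threads other than $i$ in the same local states as the sequence of
moves does after $u''$. The same is true of $\eta.u''$, because $y$ either leaves
the memory unchanged or commutes with $u''$. Now proceed along $u'.t$, starting
from the inclusion of Lemma~\ref{l:inv}. A speculative move only enlarges the
sleep set of the probe. A letter of $u'.t$ is outside $T_i$ and outside that sleep
set, so it extends the normal run, and~\eqref{e:sleep} preserves the inclusion.
This proves the claim.

\emph{Case 1: $y$ is a read.}
By the claim, $\eta.u.e$ is a normal run whose sleep set is included in $T_i$.
So $u.e$ wakes $\sleep\eta\setminus T_i$. The only other possible member of
$\sleep\eta$ is $y$. It does not occur in $u.e$, and some letter of $u$ is
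dependent with it. Thus $u.e$ wakes $\sleep\eta$.
By Lemma~\ref{l:wake}, $\eta$ is live. So $\state\eta\in R$, and $v$ can be fired
from this state.

\emph{Case 2: $y$ is a write or an RMW.}
Write $u=u_1.g.u_2$, where $g$ is the first letter dependent with $y$.
Then $g$ accesses $x\eqdef\var y$. By the claim, $\eta.u_1.g$ is a normal run.
Since $u_1\indep v$, the word $\eta.u_1.v$ is a run. We check that
$\eta.u_1.g.v$ is a run as well.
\begin{itemize}
\item If $v'=\varepsilon$, this follows from~\eqref{e:nb}.
\item If $y$ is a write, it overwrites $x$. The states after $\eta.u_1.g.y$ and
  after $\eta.u_1.y$ then differ only in the local state of the thread of $g$.
\item If $y$ is an RMW and $v'\neq\varepsilon$, then the first letter of $v'$
  accesses $x$, because $y$ is confirmed. As $g\indep v'$, the transition $g$ is a
  read and does not change the memory.
\end{itemize}
Extend this run to a maximal run $\eta.u_1.g.v.\rho$, and let $\xi$ be the
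sequence of letters that overtake $\eta$. By Lemma~\ref{l:order}, $\xi$ contains
no letter of $u_1.g$. Since $g$ is a predecessor of $y$, it contains no letter of
$v$ either. So all letters of $\xi$ come from $\rho$ and have no predecessor in
$v$, which means that $\xi\indep v$. Both $\eta.\xi$ and $\eta.v$ are runs, hence
so is $\eta.\xi.v$. Thus $v$ can be fired from $\state{\eta.\xi}\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:time}]
A table index consists of the thread and variable of $z$, a bit telling whether
$z$ is a read, the thread $j$, a node of $\G$, a flag and a sequence $v$.
Each index is expanded at most once. By Lemma~\ref{l:key}, an expanded index has
at most $nN+1$ possible values of $v$. The number of expansions is therefore at
most $E\eqdef 4n^3K(nN+1)$.

$\Explore$ is called $K$ times and $\Alt$ at most $pK$ times.
Each call to $\Alt$ considers at most $p^2n$ candidates for an initial probe.
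Each expansion makes at most $p$ calls along moves.
Every call to $\Search$ made by $\Alt$ or along a move starts a chain of at most
$n$ further calls at line~\ref{l:short}, since $|v|\le n$ by Lemma~\ref{l:inv}.
So there are at most
\[
(n+1)(p^3nK+pE)=K\cdot N\cdot n^{O(1)}
\]
calls to $\Search$. Store $H$ and the table in balanced search trees.
They have at most $2^{n^{O(1)}}$ entries, so each call to any of the three
procedures costs $n^{O(1)}$ apart from the calls that it makes.
The second bound follows from Theorem~\ref{t:size}.
\end{proof}

\section{Proofs: Hardness of Test-and-Set}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Let $\varphi$ have variables $x_1,\dots,x_k$ and $m$ clauses. The program has a
\emph{token} \texttt{tok[$\ell$]} and a \emph{mark} \texttt{mark[$\ell$]} for each
literal $\ell$, \emph{coins} $c_1,\dots,c_{k+2m}$, \emph{gates} $g_1,g_2$, and the
variable \texttt{err}. All are initially 0. We use the macro
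\begin{center}
\texttt{claim($\ell$):\quad if tas(tok[$\ell$]) = 0 then
(if tas(mark[$\ell$]) = 1 then halt)}.
\end{center}
The four threads are as follows.
\begin{itemize}
\item Threads 1 and 2 are the \emph{erasers}. Eraser $i$ executes
  \texttt{tas($g_i$)} and halts if it returns 1. Otherwise, for $h=1,\dots,k$, it
  executes \texttt{claim($x_h$)} and then \texttt{claim($\neg x_h$)}.
\item Thread 3 writes 1 to $c_1,\dots,c_{k+2m}$, in this order.
\item Thread 4 is the \emph{checker}. For $h=1,\dots,k$, it reads $c_h$ and,
  depending on the value, claims $x_h$ or $\neg x_h$.
  Then, for each clause, it reads the next two coins to select a literal $\ell$
  of the clause, with every literal selected by some pair of values.
  It executes \texttt{tas(mark[$\ell$])} and halts if this returns 0, in which
  case we say that it \emph{fails}.
  After the last clause it executes \texttt{tas($g_1$)} and \texttt{tas($g_2$)}.
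  If both return 0, it writes 1 to \texttt{err}.
\end{itemize}
A thread remembers only its position in the code and the current selection.
So each has $O(k+m)$ local states, and none is visited twice.
The transitions of the checker are the greatest for $\prec$.

\emph{First statement.}
By interleaving threads 3 and 4 coin by coin, we can make the checker read any
sequence of values. If $\varphi$ is satisfiable, let it claim a satisfying
assignment and select a true literal in each clause, before the erasers start.
It then sets \texttt{err}.
Conversely, if \texttt{err} is set, the checker was first at both gates, so no
eraser ever claims a literal. The checker's claims set exactly one mark per
variable. All its clause tests returned 1, and so changed nothing.
The marked literals therefore form a satisfying assignment.

\emph{Second statement.}
Let $\varphi$ be unsatisfiable and let $\sigma$ be a normal maximal run.
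Divide its letters into \emph{blocks}. Block 0 holds the gate tests of the
erasers. Block $h$, for $1\le h\le k$, holds the accesses to $c_h$ and all claims
of $x_h$ and $\neg x_h$. Block $k+1$ holds the rest.
Every thread goes through the blocks in increasing order.
Outside block $k+1$, each mark is accessed at most once, by the thread that won
its token.

Call a step of an eraser \emph{late} if it accesses a mark or a gate that the
checker has already accessed in block $k+1$. An eraser halts early exactly when
it performs a late step.

\emph{Fact 1: there is at most one late step, and it is not a predecessor of any
letter.}
If there is a late step on a mark, the first access of the checker to that mark
returned 0. So the checker failed there, and nowhere else, and never reached the
gates. If there were late steps on both gates, the checker would set
\texttt{err}, contrary to the first statement. In all cases a late step is the
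last step of its thread and the last access to its variable.

\emph{Fact 2: if $a$ is a predecessor of $b$ and lies in a later block, then $b$
is late.}
The two letters belong to different threads and access the same variable.
Only marks and gates are used in more than one block, and the later block is then
block $k+1$, where only the checker accesses them.

\emph{Fact 3: when the checker fires a letter of block $h$, an eraser has
accessed all tokens of the earlier blocks.}
Let $L$ be the set of letters in the blocks before $h$, without the late step.
By Facts~1 and~2, $L$ is closed under predecessors. If some letter of $L$ had not
been fired yet, one such letter would be available. It would not belong to the
checker, so it would be smaller than the letter being fired.
This contradicts the normality of $\sigma$.
By Fact~1, some eraser performs no late step, and its accesses to all these tokens
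are in $L$.

We now count the states visited by all normal maximal runs.
There are $O((k+m)^4)$ tuples of local states. The local state of thread 3
determines the coins, and the gates and \texttt{err} contribute a constant
factor. A token is 1 iff it has been accessed. The tokens accessed by the erasers
form an initial segment of the order in which they claim literals.
By Fact~3, at most one token accessed by the checker lies outside this segment.
So the tokens have $O(k^2)$ valuations. A mark equals its token, with two
exceptions. It is 0 while the winner of the token is between the two steps of its
claim, which is visible in the local states. And it is 1 in any case once the
checker has failed on it, which happens for at most one mark.
This contributes a factor $O(k)$. Altogether $N=O((k+m)^7)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hard}]
If $\varphi$ is unsatisfiable, then $N$ is polynomial in $|\varphi|$.
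By Theorem~\ref{t:size}, so is the size of $\G$, which is a reduction.
An algorithm of either kind would thus stop on $P_\varphi$ within a fixed
polynomial number of steps. Given any $\varphi$, run it for that long.
If it does not stop, $\varphi$ is satisfiable. If it stops, its output tells
whether some run sets \texttt{err}: for a reduction, this holds iff the write to
\texttt{err} labels a reachable edge. By Theorem~\ref{t:hard}, this decides
satisfiability in polynomial time.
\end{proof}

\end{document}
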